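\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Brill-Noether loci in genus 4]{The higher rank Brill-Noether loci of a curve of genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $(n,d,k)$ for which a non-hyperelliptic curve of genus 4 carries a stable, or a semistable, bundle of rank $n$ and degree $d$ with $k$ independent sections. For $n\ge2$ we show also that the Petri map of every stable bundle is injective and that the Brill-Noether loci are irreducible of the expected dimension. For slopes slightly greater than 2, we obtain corresponding results in every genus $g\geq 4$.
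\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For a smooth complex projective curve $C$, the {\it Brill-Noether locus} $B(n,d,k)$ parametrises the stable bundles $E$ of rank $n$ and degree $d$ with $h^0(E)\ge k$. There is a similar locus $\widetilde B(n,d,k)$ for semistable bundles. The first problem of the theory is to decide when these loci are non-empty. For $d\le 2n$ this was done by Brambila-Paz, Grzegorczyk and Newstead \cite{bgn} and by Mercat \cite{m1,m2}, which, together with Serre duality, disposes of curves of genus $\le3$. Hyperelliptic curves of genus 4 are covered by \cite{bmno} (see \cite[Proposition 2.3]{ln}). The first open case is therefore the range $2n<d\le3n$ on a non-hyperelliptic curve of genus 4.

Such a curve has trigonal bundles $T$ and $T'=K_C\otimes T^*$, which may coincide. Lange and Newstead \cite[Theorem 4.8]{ln} proved that $\widetilde B(n,d,k)\neq\emptyset$ implies
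\begin{equation}\label{old}
\begin{array}{ll}
k\le n+\frac13(d-n)&\text{if }2n<d\le\frac52n,\\[3pt]
k\le\frac d2+\frac n4&\text{if }\frac52n<d<3n\text{ and }T\not\simeq T',\\[3pt]
k<d-n&\text{if }\frac52n<d<3n\text{ and }T\simeq T'.
\end{array}
\end{equation}
As far as we know, these bounds have not been improved since; they are the ones used in the recent work of Vilches \cite{v}. Lange and Newstead also constructed several series of stable bundles, some of which satisfy $7k=3(n+d)$ \cite[Remark 5.8]{ln}.

Our main result (Theorem \ref{main}) solves the non-emptiness problem for every non-hyperelliptic curve of genus 4. For $2n<d<3n$, it says that
$$
\widetilde B(n,d,k)\ne\emptyset\quad\Longleftrightarrow\quad k\le\tfrac37(n+d),
$$
and that the same holds for $B(n,d,k)$, the only exceptions being the empty loci $B(2r,5r,3r)$ with $r\ge2$. For $d=3n$ and $n\ge2$, it says that $B(n,d,k)\ne\emptyset$ if and only if $k\le\frac32n$. In particular, the answer does not depend on whether $T\simeq T'$.

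We prove further that the other basic theorems of classical Brill-Noether theory hold on these curves in all ranks $n\geq2$ (Theorem \ref{petri}). The Petri map of every stable bundle is injective, and every non-empty proper Brill-Noether locus $B(n,d,k)$ is irreducible of the expected dimension, with singular locus $B(n,d,k+1)$. By contrast, injectivity fails already in rank 2 on a general curve of genus $\ge6$ (see \cite{gt}).

Section \ref{back} collects the results that we quote. In Section \ref{nonh} we work in arbitrary genus $g\ge4$. We give criteria for stability and irreducibility, and use them to solve the non-emptiness problem for $2<\frac dn\le2+\frac1{g-2}$ (Theorem \ref{anyg}). The sharp upper bound for genus 4 is proved in Section \ref{upper} and the matching existence results in Section \ref{exist}. Section \ref{geom} concerns the geometry of the loci, and Section \ref{map} displays the completed BN-map.

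Bounding $h^0(E)$ by tensoring an evaluation sequence with $E$ is the method of \cite{m1,m2,ln}. The new point is to use the evaluation sequence of a particular bundle of rank 3. The resulting bound is strong enough to make all the relevant obstruction groups vanish, so that direct sums can be deformed to stable bundles. The dimension count used for this follows the pattern of \cite{dlp}; for coherent systems, compare \cite{bgmn,fno}. Lemma \ref{seed} extends a construction in \cite[Example 5.4]{ln}, attributed there to Mercat. The connectedness argument of Lemma \ref{irred} is due to Mukai \cite{mu}, in the form given in \cite[Theorem 4.1]{kls}. Finally, coherent systems in genus 4 are related to nodal cubic threefolds \cite{ak,v}, and our results may be compared with those of \cite{llpz} for smooth cubics, although we make no use of this relation.

\section{Background and known results}\label{back}

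Throughout the paper, $C$ is a non-hyperelliptic curve of genus $g\ge4$. Let $M(n,d)$ and $\widetilde M(n,d)$ be the moduli spaces of stable and of semistable bundles. The loci $B(n,d,k)\subset M(n,d)$ and $\widetilde B(n,d,k)\subset\widetilde M(n,d)$ are defined by the conditions $h^0(E)\ge k$ and $h^0(\gr E)\ge k$ respectively. The expected dimension of $B(n,d,k)$ is
$$
\beta(n,d,k)=n^2(g-1)+1-k(k-d+n(g-1)).
$$
Replacing $E$ by $K_C\otimes E^*$ reduces all questions to the case $d\le n(g-1)$.

We denote the rank, degree and slope of a bundle $E$ by $n_E$, $d_E$ and $\mu(E)$, and its largest and smallest Harder-Narasimhan slopes by $\mu^+(E)$ and $\mu^-(E)$. The Harder-Narasimhan filtration can be refined to one with stable quotients of the same slopes, the {\it stable factors} of $E$. Since $h^0$ is subadditive, any bound for $h^0$ which is linear in rank and degree passes from the stable factors to $E$.

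For a generated line bundle $L$, the dual span $E_L$ is defined by
\begin{equation}\label{span}
0\ra E_L^*\ra H^0(L)\otimes\cO_C\ra L\ra0.
\end{equation}
We put $D:=E_{K_C}$.

\begin{prop}[\cite{bgn,m1,m2}]\label{small}
Let $n,k\ge1$.
\begin{enumerate}
\item[(i)] $\widetilde B(n,0,k)\ne\emptyset$ if and only if $k\le n$, and $B(n,0,k)\ne\emptyset$ if and only if $n=k=1$.
\item[(ii)] For $0<d<2n$, $\widetilde B(n,d,k)\ne\emptyset$ if and only if $k\le n+\frac1g(d-n)$. The same holds for $B(n,d,k)$, except that $B(n,n,n)=\emptyset$ for $n\ge2$.
\item[(iii)] $\widetilde B(n,2n,k)\ne\emptyset$ if and only if $k\le\frac g{g-1}n$, and $B(n,2n,k)\ne\emptyset$ if and only if $k\le\frac{g+1}gn$ or $(n,k)=(g-1,g)$. Moreover $B(g-1,2g-2,g)=\{D\}$.
\end{enumerate}
\end{prop}

\begin{prop}[\cite{re}; see {\cite[Proposition 3.1]{ln}}]\label{re}
If $E$ is semistable and $1\le\mu(E)\le2g-3$, then $h^0(E)\le\frac12(d_E+n_E)$.
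\end{prop}

\begin{prop}[\cite{ln}]\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] If $L=K_C(-p)$ with $p\in C$, then $E_L\in B(g-2,2g-3,g-1)$.
\item[(ii)] If $g=4$, every stable bundle $E$ of slope $3$ other than $T,T'$ has $h^0(E)\le\frac32n_E$.
\item[(iii)] If $g=4$, then $B(2,6,3)$ and $B(3,8,4)$ are non-empty.
\end{enumerate}
\end{prop}

These are Lemma 3.7, Lemma 4.2, Example 5.10 and Proposition 5.13 of \cite{ln}. From now on, $L$ always denotes a line bundle of the form $K_C(-p)$.

The {\it Petri map} of $E$ is the multiplication map
$$
H^0(E)\otimes H^0(K_C\otimes E^*)\ra H^0(K_C\otimes E\otimes E^*).
$$

\begin{prop}\label{det}
Suppose that $k>\max\{0,d-n(g-1)\}$, that $B(n,d,k)\ne\emptyset$ and that all its members have injective Petri map. Then $B(n,d,k)$ is normal and Cohen-Macaulay of pure dimension $\beta(n,d,k)$, with singular locus $B(n,d,k+1)$.
\end{prop}

\begin{proof}
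This is standard. On an \'etale neighbourhood of $E$ in $M(n,d)$, cohomology is computed by an $h^1(E)\times h^0(E)$ matrix of functions vanishing at $E$. The differential of this matrix is dual to the Petri map, hence surjective. So $B(n,d,k)$ is locally a smooth pull-back of a generic determinantal variety, and \cite[Chapter II]{acgh} applies.
\end{proof}

We shall also need some facts about coherent systems, for which we refer to \cite{he,kn,bgmn}. A {\it coherent system} $A=(E_A,V_A)$ of type $v_A=(n_A,d_A,k_A)$ consists of a bundle $E_A$ of rank $n_A$ and degree $d_A$ and a subspace $V_A\subset H^0(E_A)$ of dimension $k_A\ge0$. We put
$$
\mu_A=\frac{d_A}{n_A},\qquad\lambda_A=\frac{k_A}{n_A},\qquad\eta_A=\lambda_A-\mu_A+g-1.
$$
The groups $\Ext^i(A,B)$ are the cohomology groups of the complex
\begin{equation}\label{cone}
\operatorname{Cone}\big(R\Hom(E_A,E_B)\oplus\Hom(V_A,V_B)\ra V_A^*\otimes R\Gamma(E_B)\big)[-1]
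\end{equation}
(see also \cite[Proposition 2.2]{fn}). They vanish for $i\ne0,1,2$, and
\begin{equation}\label{ext2}
\Ext^2(A,B)^*\simeq\ker\big(V_A\otimes H^0(K_C\otimes E_B^*)\ra H^0(E_A\otimes K_C\otimes E_B^*)\big).
\end{equation}
Their Euler characteristic is a bilinear function of the types, namely
\begin{equation}\label{chi}
\chi(v_A,v_B)=-n_An_B\,(g-1+\mu_A-\mu_B-\lambda_A\eta_B).
\end{equation}

Let $\cG(v)$ be the stack of coherent systems of type $v$. The first order deformations of $A$ are given by $\Ext^1(A,A)$. If $\Ext^2(A,A)=0$, then $\cG(v)$ is smooth at $A$ of dimension $-\chi(v,v)=\beta(v)-1$. No stability is needed for this. Indeed, locally on the smooth stack of bundles, cohomology is computed by a map of vector bundles $\cK^0\ra\cK^1$. The stack $\cG(v)$ is the zero locus of the induced section of $\mathcal V^*\otimes\cK^1$ on the Grassmann bundle of $k$-planes $\mathcal V\subset\cK^0$, and the cokernel of the differential of this section is $\Ext^2(A,A)$.

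We call $A$ {\it (semi)stable} if it is $\alpha$-(semi)stable for small $\alpha>0$. Thus $A$ is semistable if $(\mu_{A'},\lambda_{A'})\le(\mu_A,\lambda_A)$ in the lexicographic order for all proper subsystems $A'\neq 0$, and stable if the inequality is always strict. If $E_A$ is stable, so is $A$; if $A$ is semistable, so is $E_A$. The semistable systems with given $(\mu,\lambda)$ form an abelian category whose simple objects are the stable ones. Those of type $v$ form an open substack $\cS(v)\subset\cG(v)$. It has a projective moduli space, constructed as a good quotient which is geometric on the stable locus \cite{kn}.

\section{Non-hyperelliptic curves of any genus}\label{nonh}

We start with three lemmas. In view of \eqref{ext2}, the first is a criterion for the vanishing of $\Ext^2$.

\begin{lem}\label{mult}
Let $F$ and $G$ be bundles and $V\subset H^0(F)$ a subspace. Suppose that there are $a,b>0$ with $\frac1a+\frac1b>1$ such that
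$$
\dim(V\cap H^0(F'))\le a\,n_{F'}\quad\text{and}\quad h^0(G')\le b\,n_{G'}
$$
for all subbundles $F'\subset F$ and $G'\subset G$. Then $V\otimes H^0(G)\ra H^0(F\otimes G)$ is injective.
\end{lem}

\begin{proof}
A non-zero element of the kernel can be written as $\sum_{i=1}^rs_i\otimes t_i$, where both the $s_i$ and the $t_i$ are linearly independent. Let $F'$ and $G'$ be the subbundles generically generated by the $s_i$ and the $t_i$. The sections define maps $G^*\ra\cO_C^{\oplus r}\ra F$ of generic ranks $n_{G'}$ and $n_{F'}$ whose composite is zero. Hence $r\ge n_{F'}+n_{G'}\ge\frac ra+\frac rb>r$, which is absurd.
\end{proof}

Let $\cU$ be a class of bundles which is open in families and whose members have all Harder-Narasimhan slopes in $[2,3]$. We say that $\cU$ is {\it unobstructed} if $\Ext^2(A,B)=0$ whenever $E_A,E_B\in\cU$. In this case the open substack $\cG_\cU(v)\subset\cG(v)$ defined by $E_A\in\cU$ is smooth and of finite type, of pure dimension $-\chi(v,v)$ if non-empty.

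\begin{lem}\label{count}
Let $\cU$ be unobstructed and $\cG_\cU(v)\ne\emptyset$. Suppose that every $X\in\cG_\cU(v)$ for which $E_X$ is not stable fits into an exact sequence
\begin{equation}\label{seq}
0\ra A\ra X\ra B\ra0
\end{equation}
with $E_A,E_B\in\cU$ and $\chi(v_A,v_B)<0$. Then $B(v)\ne\emptyset$.
\end{lem}

\begin{proof}
Only finitely many pairs $(v_1,v_2)$ occur as $(v_A,v_B)$. Fix one, and let $\mathcal F$ be the stack of sequences \eqref{seq} with $A\in\cG_\cU(v_1)$ and $B\in\cG_\cU(v_2)$. The fibre of $\mathcal F$ over $(A,B)$ is $[\Ext^1(B,A)/\Hom(B,A)]$. This has dimension $-\chi(v_2,v_1)$, because $\Ext^2(B,A)=0$. Therefore
\begin{align*}
\dim\mathcal F&=-\chi(v_1,v_1)-\chi(v_2,v_2)-\chi(v_2,v_1)\\
&=\dim\cG_\cU(v)+\chi(v_1,v_2)<\dim\cG_\cU(v).
\end{align*}
The forgetful morphism $\mathcal F\ra\cG(v)$ is representable, so its image meets $\cG_\cU(v)$ in a nowhere dense subset. Hence $E_X$ is stable for general $X\in\cG_\cU(v)$.
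\end{proof}

\begin{lem}\label{irred}
Let $v_0=(n_0,d_0,k_0)$ be a primitive triple with $n_0,k_0\ge1$ and $\cS(v_0)\ne\emptyset$. Suppose that $\Ext^2(A,B)=0$ for all $r\geq1$ and all $A,B\in\cS(rv_0)$. Then every $\cS(rv_0)$ is smooth and irreducible. In particular, $B(rv_0)$ is irreducible or empty.
\end{lem}

\begin{proof}
Put $v=rv_0=(n,d,k)$ and $\beta=\beta(v)$. The stack $\cS(v)$ is smooth, so we have to prove that it is connected.

Suppose first that some connected component $\cY$ consists of stable systems only. We claim that $\cY=\cS(v)$. The image $Y$ of $\cY$ in the moduli space is closed, so it is a smooth projective variety of dimension $\beta$. Stable systems have only scalar automorphisms. Hence the pairs $(A,s)$ with $A\in\cY$ and $0\ne s\in V_A$ have a fine moduli space $P$, which is an \'etale locally trivial $\mathbb P^{k-1}$-bundle over $Y$. Thus $P$ is a smooth projective variety carrying a family $(A_z)_{z\in P}$ of coherent systems.

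Fix $X\in\cS(v)$. The relative version of \eqref{cone} is a perfect complex on $P$ whose fibre at $z$ computes $\Ext^i(X,A_z)$. Since $\Ext^2(X,A_z)=0$, it is represented by a map of vector bundles $\phi:\cK^0\ra\cK^1$ with $\operatorname{rk}\cK^1-\operatorname{rk}\cK^0=\beta-1$. By Grothendieck-Riemann-Roch, the class
$$
c_\beta(\cK^1-\cK^0)\in H^{2\beta}(P,\mathbb Q)
$$
depends only on the type of $X$. Now $\ker\phi_z=\Hom(X,A_z)$, and this is non-zero if and only if $A_z\simeq X$. If $X\in\cY$, the locus where $\phi$ is not injective is therefore a fibre of $P\ra Y$, which has the expected codimension $\beta$. By the Porteous formula \cite[Theorem 14.4]{fu}, $c_\beta$ is a positive multiple of the class of this fibre, so $c_\beta\ne0$. If there were an $X\notin\cY$, then for this $X$ the cokernel of $\phi$ would be a bundle of rank $\beta-1$, giving $c_\beta=0$. This proves the claim, and with it the case $r=1$.

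We may now suppose that every component $\cY$ contains a strictly semistable system, and argue by induction on $r$. Such a system is an extension of some $B\in\cS(r_2v_0)$ by some $A\in\cS(r_1v_0)$ with $r_1,r_2<r$. Scaling the extension class shows that $A\oplus B\in\cY$. Fix $A_0\in\cS(v_0)$. Since $\cS(r_1v_0)\times\cS(r_2v_0)$ is connected, we get $A_0^{\oplus r}\in\cY$. So there is only one component.

Finally, $B(v)$ is the image of an open substack of $\cS(v)$.
\end{proof}

We now apply these lemmas to bundles of slope a little greater than 2. Put
$$
\gamma:=h^0(K_C\otimes D^*)=g^2-3g+3,\qquad\mu_0:=2+\frac1{g-2},
$$
and note the identities $(g-1)(g-2)=\gamma-1$ and $(g-1)^3=g\gamma-1$. Let
$$
v_D=(g-1,2g-2,g),\qquad v_L=(g-2,2g-3,g-1)
$$
be the types corresponding to $D$ and $E_L$. For $v=(n,d,k)$ define
$$
\delta(v):=-\chi(v,v_D)=(g-1)\big(d+(g-3)n\big)-\gamma k.
$$
Then
\begin{equation}\label{values}
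\delta(v_D)=-1,\quad\delta(v_L)=0,\quad\delta(1,2,1)=g-2,\quad\chi(v_L,v_L)=0.
\end{equation}
For an interval $I$ with $2\in I\subset[2,3)$, let $\cU_I$ be the class of bundles $E$ with $\mu^\pm(E)\in I$.

\begin{lem}\label{first}
The class $\cU_{[2,\mu_0]}$ is unobstructed.
\end{lem}

\begin{proof}
We claim that $h^0(F)\le\frac{g-1}{g-2}n_F$ for every stable $F$ with $\mu(F)\le\mu_0$ (compare \cite[Lemma 3.8]{ln}). By Proposition \ref{small} we may assume $\mu(F)>2$. Since $\det E_L=L$, we can choose $L$ with $E_L\not\simeq F$. Then $\Hom(E_L,F)=0$, and tensoring \eqref{span} with $F$ gives
$$
(g-1)h^0(F)\le h^0(F\otimes L)=d_F+(g-2)n_F\le\tfrac{(g-1)^2}{g-2}n_F,
$$
as claimed. On the other hand, $\mu^+(G)\le2g-4$ implies $h^0(G)\le(g-\frac32)n_G$ by Propositions \ref{small} and \ref{re}. So Lemma \ref{mult} applies to the map in \eqref{ext2}, with $a=\frac{g-1}{g-2}$ and $b=g-\frac32$.
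\end{proof}

\begin{prop}\label{crit}
Suppose that $\cU_I$ is unobstructed. Let $v=(n,d,k)$ with $d>2n$, and let $E\in\cU_I$ have rank $n$, degree $d$ and $h^0(E)\ge k$.
\begin{enumerate}
\item[(i)] If $\mu^-(E)>2$, then $\delta(v)\ge0$.
\item[(ii)] If $\delta(v)\ge0$ and $v$ is not of the form $rv_L$ with $r\ge2$, then $B(v)\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Since $D\in\cU_I$, \eqref{ext2} gives $\gamma k\le h^0(E\otimes K_C\otimes D^*)$. As $\Hom(E,D)=0$, the right hand side equals $(g-1)(d+(g-3)n)$ by Riemann-Roch.

(ii): We verify the hypothesis of Lemma \ref{count}. Let $X\in\cG_{\cU_I}(v)$ with $E_X$ not stable. Choose a stable quotient $E_B$ of $E_X$ of slope $\mu^-(E_X)$, with kernel $E_A\ne0$. Let $V_A=V_X\cap H^0(E_A)$ and let $V_B$ be the image of $V_X$ in $H^0(E_B)$. This gives a sequence \eqref{seq}. We have
$$
\mu_B\le\mu^-(E_A)\le\mu^+(E_A)\le\mu^+(E_X),\qquad\mu_A\ge\tfrac dn>2,
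$$
so $E_A,E_B\in\cU_I$. It remains to show that $\chi(v_A,v_B)<0$ or, by \eqref{chi}, that
$$
\Delta:=g-1+\mu_A-\mu_B-\lambda_A\eta_B>0.
$$

{\it Case 1: $v_B=v_D$.} Here $\chi(v_A,v_B)=-\delta(v-v_D)=-\delta(v)-1<0$.

{\it Case 2: $\mu_B=2$ and $v_B\ne v_D$.} Proposition \ref{small}(iii) gives $\lambda_B\le\frac{g+1}g$, that is, $\eta_B\le\frac{(g-1)^2}g$. Applying the same proposition and (i) to the stable factors of $E_A$, and using $\frac{(g-1)^2}\gamma<\frac g{g-1}$, we find
$$
\lambda_A\le\frac g{g-1}+\frac{g-1}\gamma(\mu_A-2).
$$
Hence
$$
\Delta\ge\Big(1-\frac{(g-1)^3}{g\gamma}\Big)(\mu_A-2)=\frac{\mu_A-2}{g\gamma}>0.
$$

{\it Case 3: $\mu_B>2$.} Write $\mu_A=\mu_0+x$, $\mu_B=\mu_0+y$ and $t=\frac{g-2}\gamma$. Then $-\frac1{g-2}<y\le x<1$. By (i) we have $\delta(v_A)\ge0$ and $\delta(v_B)\ge0$, which can be written as
\begin{equation}\label{two}
\lambda_A\le\frac{g-1}{g-2}(1+tx),\qquad\eta_B\le(g-2)(1-ty).
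\end{equation}
Both right hand sides are positive and $\lambda_A\ge0$. Multiplying, we obtain
$$
\gamma\Delta\ge x-y+cxy,\qquad\text{where }0<c:=(\gamma-1)t<g-2.
$$
If $xy<0$, then $x>0>y$ and $cxy>-x$, so $\Delta>0$. If $xy\ge0$, then $\Delta\ge0$, and equality requires that $x=y=0$ and that both inequalities \eqref{two} be equalities. In that event $v_A$ and $v_B$ are positive multiples of the primitive triple $v_L$, which is excluded by the hypothesis on $v$.
\end{proof}

\begin{theorem}\label{anyg}
Let $C$ be a non-hyperelliptic curve of genus $g\ge4$, and suppose that $2<\frac dn\le2+\frac1{g-2}$ and $k\ge1$. Then $\widetilde B(n,d,k)\ne\emptyset$ if and only if
$$
k\le\frac{(g-1)\big(d+(g-3)n\big)}{g^2-3g+3}.
$$
The same holds for $B(n,d,k)$, except that it is empty when $(n,d,k)=r(g-2,2g-3,g-1)$ with $r\ge2$. If $B(n,d,k)$ is non-empty, it is irreducible of dimension $\beta(n,d,k)$, with singular locus $B(n,d,k+1)$.
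\end{theorem}

\begin{proof}
The inequality says that $\delta(v)\ge0$, where $v=(n,d,k)$. It is necessary by Lemma \ref{first} and Proposition \ref{crit}(i).

Conversely, suppose that $\delta(v)\ge0$. Put $a=d-2n$ and write $n-a(g-2)=j(g-1)+s$ with $j\ge0$ and $0\le s\le g-2$. The bundle
$$
E_L^{\oplus a}\oplus D^{\oplus j}\oplus\cO_C(2p)^{\oplus s}
$$
lies in $\cU_{[2,\mu_0]}$. It has rank $n$, degree $d$ and at least $k'=a(g-1)+jg+s$ independent sections. By \eqref{values},
$$
\gamma(k-k')=\delta(n,d,k')-\delta(v)\le s(g-2)-j<\gamma,
$$
so $k\le k'$. Proposition \ref{crit}(ii) now gives $B(v)\ne\emptyset$, unless $v=rv_L$ with $r\ge2$.

In particular, if $v_0$ is the primitive triple of which $v$ is a multiple, then $B(v_0)\ne\emptyset$. So Lemma \ref{irred} applies and $\cS(v)$ is irreducible. Together with Lemma \ref{first} and Proposition \ref{det}, this gives the last assertion.

Suppose finally that $v=rv_L$ with $r\ge2$. Choose distinct $L_1,\dots,L_r$ and let $A_i=(E_{L_i},H^0(L_i)^*)$. Their direct sum shows that $\widetilde B(v)\ne\emptyset$. For $i\ne j$, both $\Hom(A_i,A_j)$ and $\Ext^2(A_i,A_j)$ vanish, so $\Ext^1(A_i,A_j)=0$ by \eqref{values}. The direct sum morphism of smooth stacks $\cS(v_L)^r\ra\cS(v)$ is therefore surjective on first order deformations at $(A_1,\dots,A_r)$, and its image contains a non-empty open set. Since $\cS(v)$ is irreducible, the open set on which the underlying bundle is stable must be empty.
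\end{proof}

For $g=4$, the emptiness of $B(rv_L)$ is contained in \cite[Proposition 6.1]{ln}.

\section{The sharp upper bound for genus 4}\label{upper}

For the rest of the paper, $g=4$. Thus $\gamma=7$, $\mu_0=\frac52$, $v_L=(2,5,3)$ and
$$
\delta(n,d,k)=3(n+d)-7k.
$$
The bundle $W:=K_C\otimes D^*$ is stable of rank 3 and slope 4, with $h^0(W)=7$.

\begin{lem}\label{key}
The bundle $W$ is generated, and the bundle $R$ defined by
\begin{equation}\label{ev}
0\ra R^*\ra H^0(W)\otimes\cO_C\ra W\ra0
\end{equation}
is semistable of rank $4$ and slope $3$.
\end{lem}

\begin{proof}
We have $\bigwedge^2D^*\simeq D\otimes K_C^*=W^*$. So the second exterior power of the sequence defining $D$ reads
$$
0\ra W^*\ra\textstyle\bigwedge^2H^0(K_C)\otimes\cO_C\ra W\ra0.
$$
Hence $W$ is generated and $R$ has rank 4 and degree 12. Since $h^0(W^*)=0$, the space $\bigwedge^2H^0(K_C)$ is a hyperplane in $H^0(W)$. Comparing with \eqref{ev} and dualising, we obtain an exact sequence
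$$
0\ra\cO_C\ra R\ra W\ra0.
$$
By stability of $W$, every line subbundle of $R$ has degree $\le3$. Moreover $R$ is generated and $h^0(R^*)=0$. So every quotient line bundle of $R$ is generated and non-trivial, and hence has degree $\ge3$.

If $R$ is not semistable, it must therefore have a quotient bundle $Q$ of rank 2 with $d_Q\le5$. The quotient line bundles of $Q$ have degree $\ge3$, so $Q$ is stable. Let $U$ be the image of $H^0(W)^*$ in $H^0(Q)$. It generates $Q$, so $\dim U\ge3$. Propositions \ref{small} and \ref{re} now force $d_Q=5$ and $\dim U=3$. Thus the kernel of $U\otimes\cO_C\ra Q$ is a line bundle of degree $-5$.

The surjection $H^0(W)^*\otimes\cO_C\ra U\otimes\cO_C$ maps the subbundle $W^*$ into this kernel. Since $W^*$ is stable of slope $-4$, it maps $W^*$ to zero. It therefore factors through $R$, contradicting $h^0(R^*)=0$.
\end{proof}

\begin{prop}\label{bound}
If $E$ is semistable of rank $n$ and degree $d$ with $2<\mu(E)<3$, then
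$$
h^0(E)\le\tfrac37(n+d).
$$
\end{prop}

\begin{proof}
By Lemma \ref{key}, $h^0(R^*\otimes E)=0$. Tensoring \eqref{ev} with $E$ therefore gives $7h^0(E)\le h^0(W\otimes E)$. Now $H^1(W\otimes E)$ is dual to $\Hom(E,D)=0$, so $h^0(W\otimes E)=3d+12n-9n$.
\end{proof}

\begin{cor}\label{crude}
Let $E$ be any bundle.
\begin{enumerate}
\item[(i)] If $\mu^+(E)<3$, then $h^0(E)\le\frac{12}7n_E$.
\item[(ii)] If $\mu^+(E)\le4$, then $h^0(E)\le\frac73n_E$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $E$ is stable. Then (i) follows from Propositions \ref{small} and \ref{bound}. If $\mu(E)=3$, then $h^0(E)\le2n_E$ by Proposition \ref{re}. In the remaining cases we use $h^0(E)=h^0(K_C\otimes E^*)+d_E-3n_E$. For $3<\mu(E)<4$, Proposition \ref{bound} gives $h^0(E)\le\frac47d_E<\frac{16}7n_E$. For $\mu(E)=4$, Proposition \ref{small}(iii) gives $h^0(E)\le\frac73n_E$.
\end{proof}

The constants in this corollary are just small enough for Lemma \ref{mult}, since $\frac7{12}+\frac37=\frac{85}{84}$.

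\begin{prop}\label{vanish}
Let $A$ and $B$ be coherent systems. Then $\Ext^2(A,B)=0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\mu^+(E_A)\le3$, $\mu^-(E_B)\ge2$, and $\dim(V_A\cap H^0(F))\le\frac32n_F$ for every subbundle $F\subset E_A$ of slope $3$.
\item[(ii)] $E_A$ and $E_B$ are semistable of the same slope $\mu<2$.
\end{enumerate}
In particular, the class $\cU_{[2,3)}$ is unobstructed.
\end{prop}

\begin{proof}
We apply Lemma \ref{mult} to $V_A\subset H^0(E_A)$ and $G=K_C\otimes E_B^*$.

(i): Since $\mu^+(G)\le4$, we can take $b=\frac73$. Given a subbundle $F'\subset E_A$, let $F$ be its largest subbundle of slope 3, or $F=0$ if there is none. All stable factors of $F'/F$ have slope $<3$, so
$$
\dim(V_A\cap H^0(F'))\le\tfrac32n_F+h^0(F'/F)\le\tfrac{12}7n_{F'}.
$$
Thus we can take $a=\frac{12}7$.

(ii): If $\mu\le1$, Proposition \ref{small} allows $a=1$, and any large $b$ will do. If $1<\mu<2$, it allows $a=\frac54$. In this case $\mu(G)<5$, so Propositions \ref{small} and \ref{re} allow $b=3$.
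\end{proof}

\section{Existence in genus 4}\label{exist}

By Propositions \ref{crit} and \ref{vanish}, in the range $2n<d<3n$ it is enough to find a bundle in $\cU_{[2,3)}$ with the required number of sections. We shall use direct sums in which one summand is supplied by the next lemma.

\begin{lem}\label{seed}
For every $n\ge1$, $B\big(n,3n-1,\lfloor\frac{12n-3}7\rfloor\big)\ne\emptyset$.
\end{lem}

\begin{proof}
For $n\le3$ the loci are $B(1,2,1)$, $B(2,5,3)$ and $B(3,8,4)$. The first is clearly non-empty, and so are the others by Proposition \ref{known}. In general, by Serre duality, the assertion is equivalent to
$$
B(n,d,k)\ne\emptyset\quad\text{for}\quad d=3n+1,\quad k=\lfloor\tfrac47d\rfloor.
$$

Suppose first that $T\not\simeq T'$. We use induction on $n$, and assume $n\ge4$. Put
$$
e=4d-7k,\qquad m=2k-d,\qquad\ell=n-2m.
$$
Then $0\le e\le6$ and
$$
d=7m+2e,\qquad k=4m+e,\qquad3\ell+1=m+2e.
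$$
Since $d\ge13$, we have $m\ge1$ and $(m,e)\ne(1,0)$. Hence $1\le\ell<n$ and $e<\frac12(3\ell+1)$. By induction, there is a stable bundle $G$ of rank $\ell$ and degree $3\ell+1$ with a subspace $U\subset H^0(G)$ of dimension $e$.

We have $\dim\Ext^1(G,T)=3\ell+1=m+2e$ and $h^1(T)=2$. So the kernel of the natural map $\Ext^1(G,T)\ra\Hom(U,H^1(T))$ contains $m$ linearly independent classes. The same is true for $T'$. These $2m$ classes define an extension
\begin{equation}\label{univ}
0\ra S\ra E\ra G\ra0,\qquad S=T^{\oplus m}\oplus T'^{\oplus m},
\end{equation}
in which all sections in $U$ lift to $E$. Thus $E$ has rank $n$, degree $d$ and $h^0(E)\ge4m+e=k$.

If $E$ is not stable, it has a proper subbundle $F$ with $d_F>3n_F$. Non-zero subsheaves of $S$ have slope $\le3$. By stability, so do all non-zero subsheaves of $G$ other than $G$ itself. It follows that $F$ maps onto $G$ and that $F_1:=F\cap S$ satisfies $d_{F_1}=3n_{F_1}$ and $F_1\ne S$. As $S$ is polystable, there is a non-zero homomorphism $\psi$ from $S$ to $T$ or $T'$, say to $T$, which vanishes on $F_1$. The class of \eqref{univ} comes from $\Ext^1(G,F_1)$, so it is annihilated by $\psi$. Since $\Hom(T',T)=0$, this is a non-trivial linear relation between the $m$ chosen elements of $\Ext^1(G,T)$, a contradiction. So $E\in B(n,d,k)$.

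If $T\simeq T'$, the canonical model of $C$ is the intersection of a quadric cone and a cubic. Deforming the quadric, we obtain $C$ as the special fibre of a smooth family over a curve, whose other fibres have two distinct trigonal bundles. The relative moduli space of semistable bundles of rank $n$ and degree $3n+1$ is projective over the base \cite[Theorem 4.3.7]{hl}. All its points are stable, because $\gcd(n,3n+1)=1$. The closed subset defined by $h^0\ge k$ meets all the other fibres, so it meets the special one.
\end{proof}

\begin{prop}\label{middle}
If $\frac52n<d<3n$ and $7k\le3(n+d)$, then $B(n,d,k)\ne\emptyset$.
\end{prop}

\begin{proof}
Put $j=3n-d-1\ge0$ and $n'=n-2j$, so that $n'\ge3$. Let $F$ be a stable bundle of rank $n'$ and degree $3n'-1$ as in Lemma \ref{seed}. Then $F\oplus E_L^{\oplus j}$ lies in $\cU_{[2,3)}$ and has rank $n$ and degree $d$. Its space of sections has dimension at least
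$$
\Big\lfloor\frac{12n'-3}7\Big\rfloor+3j=\Big\lfloor\frac{3(n+d)}7\Big\rfloor\ge k.
$$
The result follows from Propositions \ref{vanish} and \ref{crit}(ii).
\end{proof}

\begin{prop}\label{three}
If $2k\le3n$, then $B(n,3n,k)\ne\emptyset$.
\end{prop}

\begin{proof}
Let $\cU$ be the class of semistable bundles of slope 3 having neither $T$ nor $T'$ as a stable factor. It is open, since the excluded points of $\widetilde M(n,3n)$ form the images of two morphisms from the projective variety $\widetilde M(n-1,3n-3)$. Subbundles and quotient bundles of slope 3 of members of $\cU$ lie in $\cU$. Moreover, every $E\in\cU$ has $h^0(E)\le\frac32n_E$ by Proposition \ref{known}(ii). So $\cU$ is unobstructed by Proposition \ref{vanish}(i).

Take the direct sum of $\lfloor\frac n2\rfloor$ members of $B(2,6,3)$ and, if $n$ is odd, an effective line bundle of degree 3 other than $T,T'$. This shows that $\cG_\cU(n,3n,k)\ne\emptyset$. If $X$ belongs to this stack and $E_X$ is not stable, a proper subbundle of slope 3 gives a sequence \eqref{seq} with $E_A,E_B\in\cU$. By \eqref{chi},
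$$
\chi(v_A,v_B)=-n_An_B(3-\lambda_A\lambda_B)\le-\tfrac34n_An_B<0.
$$
Now apply Lemma \ref{count}.
\end{proof}

We can now state the complete answer.

\begin{theorem}\label{main}
Let $C$ be a non-hyperelliptic curve of genus $4$, and suppose that $n,k\ge1$ and $0\le d\le3n$.

{\rm(a)} $\widetilde B(n,d,k)\ne\emptyset$ precisely in the following cases:
\begin{enumerate}
\item[(i)] $d=0$ and $k\le n$;
\item[(ii)] $0<d<2n$ and $4k\le3n+d$;
\item[(iii)] $d=2n$ and $3k\le4n$;
\item[(iv)] $2n<d<3n$ and $7k\le3(n+d)$;
\item[(v)] $d=3n$ and $k\le2n$.
\end{enumerate}

{\rm(b)} $B(n,d,k)\ne\emptyset$ precisely in the following cases:
\begin{enumerate}
\item[(i)] $(n,d,k)$ is one of $(1,0,1)$, $(3,6,4)$, $(1,3,2)$;
\item[(ii)] $0<d\le2n$, $4k\le3n+d$ and $(n,d,k)\ne(r,r,r)$ for all $r\ge2$;
\item[(iii)] $2n<d<3n$, $7k\le3(n+d)$ and $(n,d,k)\ne(2r,5r,3r)$ for all $r\ge2$;
\item[(iv)] $d=3n$ and $2k\le3n$.
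\end{enumerate}
\end{theorem}

\begin{proof}
For $d\le2n$ this is Proposition \ref{small}, and for $2n<d\le\frac52n$ it is Theorem \ref{anyg}. For $\frac52n<d<3n$ it follows from Propositions \ref{bound} and \ref{middle}. For $d=3n$, part (a) follows from Proposition \ref{re} and the example $T^{\oplus n}$, and part (b) from Propositions \ref{known}(ii) and \ref{three}.
\end{proof}

\begin{rem}
In particular $B(4,12,6)\ne\emptyset$. This was the one case of rank $\le4$ left undecided in \cite[Section 6]{ln}.
\end{rem}

\section{The Petri map and irreducibility}\label{geom}

The vanishing established in Section \ref{upper} also determines the geometry of the loci.

\begin{theorem}\label{petri}
Let $C$ be a non-hyperelliptic curve of genus $4$ and let $n\ge2$.
\begin{enumerate}
\item[(i)] Every stable bundle of rank $n$ on $C$ has injective Petri map.
\item[(ii)] Suppose that $k>\max\{0,d-3n\}$ and $B(n,d,k)\ne\emptyset$. Then $B(n,d,k)$ is irreducible, normal and Cohen-Macaulay of dimension $\beta(n,d,k)$, and its singular locus is $B(n,d,k+1)$.
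\end{enumerate}
\end{theorem}

\begin{proof}
By Serre duality we may assume that $0\le d\le3n$.

(i): For a stable bundle $E$, apply Proposition \ref{vanish} to $A=B=(E,H^0(E))$ and use \eqref{ext2}. If $\mu(E)=3$, the only subbundle of slope 3 is $E$ itself, and the required inequality is Proposition \ref{known}(ii).

(ii): By (i) and Proposition \ref{det}, only irreducibility remains to be proved. Write $(n,d,k)=rv_0$ with $v_0$ primitive. The list in Theorem \ref{main}(b) shows that $B(v_0)\ne\emptyset$, so $\cS(v_0)\ne\emptyset$. Proposition \ref{vanish} applies to any two semistable systems $A,B$ whose types are multiples of $v_0$. Indeed, when $d=3n$ we have $\lambda_A=\frac kn\le\frac32$, and the condition on subbundles of slope 3 follows from the semistability of $A$. Lemma \ref{irred} completes the proof.
\end{proof}

\begin{cor}\label{neg}
If $\beta(n,d,k)<0$, then $B(n,d,k)=\emptyset$. Moreover, in each case listed in Theorem \ref{main}{\rm(b)} there is a stable bundle with $h^0$ exactly equal to $k$.
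\end{cor}

\begin{proof}
For $n=1$ this is classical. For $n\ge2$ both statements follow from Theorem \ref{petri}(ii), the second by taking a smooth point.
\end{proof}

This settles the questions raised in \cite[Remark 5.11]{ln} and at the end of \cite[Section 7]{ln}.

\section{The completed BN-map for genus 4}\label{map}

In the figure, the coordinates are $\mu=\frac dn$ and $\lambda=\frac kn$, and we show the part of the map near the range $2\le\mu\le3$.

\begin{center}
\begin{tikzpicture}
\fill[gray!30] (-1.6,0)--(-1.6,1.2)--(0,1.5)--(0,1.714)--(8,4.286)--(8,0)--cycle;
\draw[->] (-1.6,0)--(8.8,0) node[right]{$\mu$};
\draw[->] (0,0)--(0,6.5) node[above]{$\lambda$};
\draw[very thick] (-1.6,1.2)--(0,1.5);
\draw[very thick] (0,1.714)--(8,4.286);
\draw[very thick] (8,0)--(8,3);
\draw[dashed] (0,2)--(4,3)--(8,4.5);
\draw[dashed] (4,3)--(8,6) node[pos=0.55,sloped,above]{\small $T\simeq T'$};
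\draw[dotted] (0,3)--(8,3);
\draw[dotted] (0,6)--(8,6);
\draw[dotted] (4,0)--(4,3);
\draw[dotted] (8,3)--(8,6);
\fill (0,2) circle (2pt) node[above left]{$D$};
\fill (4,3) circle (2pt) node[above left]{$E_L$};
\fill (8,6) circle (2pt) node[right]{$T,T'$};
\fill (8,3) circle (2pt);
\draw[fill=white] (0,1.714) circle (2pt);
\draw[fill=white] (8,4.286) circle (2pt);
\node[right] at (8,4.286) {$\frac{12}{7}$};
\node[below right] at (0,1.714) {$\frac97$};
\node[left] at (0,3) {$\frac32$};
\node[left] at (0,6) {$2$};
\node[left] at (-1.6,0) {$1$};
\node[below] at (0,0) {$2$};
\node[below] at (4,0) {$\frac52$};
\node[below] at (8,0) {$3$};
\end{tikzpicture}
\end{center}

By Theorem \ref{main}, a rational point with $2<\mu<3$ is represented by a stable bundle if and only if it lies on or below the line $\lambda=\frac37(\mu+1)$. The dashed lines are the earlier bounds \eqref{old}, which meet this line only at $(\frac52,\frac32)$.

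The line is the tangent at $(\frac52,\frac32)$ to the BN-curve $\lambda(\lambda-\mu+3)=3$, and lies strictly below that curve elsewhere. So, for every rational slope in $(2,3)$ other than $\frac52$, there are triples with $\beta(n,d,k)>0$ and $\widetilde B(n,d,k)=\emptyset$. For instance, $(12,25,16)$ and $(13,38,22)$ satisfy \eqref{old} and have $\beta=1$ and $\beta=2$ respectively, but the corresponding loci are empty.

Theorem \ref{main} also computes the Brill-Noether function $\Phi_C$ of \cite{fn}. This is the smallest upper semicontinuous function such that $h^0(E)\le n_E\Phi_C(\mu(E))$ for all semistable $E$. On $[0,3]$ we obtain
$$
\Phi_C(x)=\begin{cases}
1&x=0,\\
\frac14(x+3)&0<x<2,\\
\frac43&x=2,\\
\frac37(x+1)&2<x<3,\\
2&x=3,
\end{cases}
$$
and the values on $[3,6]$ are given by $\Phi_C(x)=\Phi_C(6-x)+x-3$. This replaces the estimate of \cite[Proposition 5.5]{v} by an exact formula.

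\end{document}
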